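\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Positive harmonic functions in convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all positive harmonic functions, and the Martin boundary at infinity, of Brownian motion and of the Gaussian random walk, with any drift, killed outside an arbitrary convex domain of $\R^d$. Without drift, the function is unique if the domain contains arbitrarily large balls; otherwise the minimal functions are indexed by the directions in which the domain is unbounded. The proof rests on a boundary Harnack inequality whose constant depends neither on the domain nor on the dimension. For centered lattice walks we deduce uniqueness above convex graphs with growth exponent less than $5/4$. Some restriction is necessary: we exhibit a convex graph of polynomial growth above which uniqueness holds for Brownian motion and fails for the simple random walk on $\Z^3$.
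\end{abstract}
\maketitle

\section{Introduction and main results}

A process killed on leaving a domain is conditioned to survive by means of a Doob transform, and every positive harmonic function of the killed process provides such a transform. The basic problem is to list these functions for as many domains as possible, and to decide whether the list is the same for a random walk as for Brownian motion.

For centered walks in cones, a positive harmonic function was constructed by Denisov and Wachtel \cite{DW}. Its uniqueness in convex cones, under moment assumptions, is due to Duraj, Raschel, Tarrago and Wachtel \cite{DRTW}; see also \cite{I1}. Mustapha and Sifi \cite{MS}, extending \cite{BMS}, proved existence and uniqueness above any Lipschitz graph for centered, uniformly elliptic walks of finite range, which may be spatially inhomogeneous. For walks with drift, versions of the Ney--Spitzer theorem \cite{NS} in cones are studied in \cite{Du}, \cite{I2}, \cite{IL}.

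All these domains contain an open cone. Much less is known when the domain opens more slowly, even for Brownian motion, since the scale invariant boundary Harnack principle of uniform domains \cite{Ai}, \cite{GS} is lost. The available results concern special shapes: cylinders \cite{An}, skew products \cite{Mu}, rotationally symmetric horns \cite{IP}, and domains swept out by dilating a fixed cross-section \cite{DeB}. For general convex domains, Gallagher, Lebl and Ramachandran \cite{GLR} studied the level sets of Martin functions, but we know of no earlier description of the set of these functions.

The aim of this paper is to give that description for every convex domain, both for Brownian motion and for the Gaussian walk, and then to examine how far it carries over to the lattice.

Let $W$ be a standard Brownian motion in $\R^d$. We observe it at the times of $\T$, which is either $(0,\infty)$ or $\{1,2,\ldots\}$; the second case is the Gaussian random walk. Our notation is as follows.

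$\bullet\quad\D$ is a convex open subset of $\R^d$ containing $0$, and $\delta(x)=\dist(x,\D^c)$.

$\bullet\quad K=\{u:\D+u\subset\D\}$ is the recession cone of $\D$. This closed convex cone consists of the vectors $u$ with $\R_+u\subset\D$.

$\bullet\quad\tau=\inf\{t\in\T:W_t\notin\D\}$ is the exit time. The killed process has transition density $p_t(x,y)$ and semigroup $P_t$, $t\in\T$.

$\bullet\quad\lambda\ge0$ is defined by $\|P_t\|_{L^2(\D)\to L^2(\D)}=e^{-\lambda t}$, and $\kappa_a=\frac12|a|^2-\lambda$.

$\bullet\quad\HH_\kappa$, for $\kappa\in\R$, is the set of measurable $h:\D\to[0,\infty)$ such that $P_th=e^{\kappa t}h$ for all $t\in\T$.

The elements of $\HH_0$ are the nonnegative harmonic functions of the killed process. For Brownian motion, $\HH_\kappa$ is exactly the set of nonnegative solutions of $\frac12\Delta h=\kappa h$ in $\D$ which vanish continuously on $\partial\D$, with no condition at infinity (Proposition \ref{classical}). A nonzero $h\in\HH_\kappa$ is minimal if its only minorants in $\HH_\kappa$ are its multiples.

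\begin{theorem}\label{thm1}
Let $\D$ be an arbitrary convex open set containing $0$.

{\rm (a)} For each $a\in K$ there is a positive $h_a\in\HH_{\kappa_a}$ such that, locally uniformly in $x\in\D$,
$$\frac{p_t(x,y)}{p_t(0,y)}\longrightarrow h_a(x)\qquad\text{as }t\to\infty,\ y\in\D,\ y/t\to a.$$

{\rm (b)} For each $\kappa\in\R$, the map $\nu\mapsto\int h_a\,\nu(da)$ is a bijection from the finite positive measures on $K_\kappa=\{a\in K:|a|^2=2(\lambda+\kappa)\}$ onto $\HH_\kappa$.

{\rm (c)} If $\D$ contains arbitrarily large balls, the killed process has exactly one positive harmonic function up to a constant factor. Otherwise its minimal harmonic functions, normalized at $0$, are in bijection with the unit vectors of $K$.
\end{theorem}

A linear change of variables covers any nondegenerate covariance. Drifts are covered too, because $h$ is harmonic for the killed process with drift $m$ if and only if $e^{m\cdot x}h\in\HH_{|m|^2/2}$. The next result identifies the full Martin boundary at infinity, and the function selected by conditioning. Put $G_\kappa(x,y)=\int_\T e^{-\kappa t}p_t(x,y)\,dt$, where $dt$ is Lebesgue or counting measure.

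\begin{theorem}\label{thm2}
{\rm (a)} Let $\D$ be unbounded, and let $\kappa\ge-\lambda$ be such that $G_\kappa$ is finite off the diagonal. If $y\to\infty$ in $\D$ and $y/|y|\to\theta$, then
$$G_\kappa(x,y)/G_\kappa(0,y)\longrightarrow h_a(x),\qquad a=\sqrt{2(\lambda+\kappa)}\,\theta.$$
Thus the Martin boundary at infinity is homeomorphic to $K_\kappa$, and all its points are minimal.

{\rm (b)} Let $\PP^m_x$ be the law of the process with drift $m\in\R^d$, and let $a$ be the point of $K$ nearest to $m$. Then
$$\PP^m_x(\tau>t)/\PP^m_0(\tau>t)\longrightarrow e^{-m\cdot x}h_a(x),\qquad t\to\infty.$$
On bounded time intervals, $\PP^m_x(\,\cdot\mid\tau>t)$ converges in total variation to the Markov law with transition density $e^{-\kappa_as}p_s(x,y)h_a(y)/h_a(x)$.
\end{theorem}

We now turn to the lattice. As in \cite{MS}, consider
\begin{equation}\label{epi}
\CC=\D\cap\Z^d,\qquad\D=\{(x_1,x')\in\R\times\R^{d-1}:x_1>\varphi(x')\},
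\end{equation}
but with $\varphi:\R^{d-1}\to\R$ convex instead of Lipschitz. A function $h$ on $\Z^d$ is harmonic for a walk $(S_n)$ killed outside $\CC$ if $h=0$ off $\CC$ and $h(x)=\E_xh(S_1)$ on $\CC$. It is called positive if it is so on $\CC$. Such a domain $\D$ always contains arbitrarily large balls, so Theorem \ref{thm1} gives uniqueness for Brownian motion whatever $\varphi$ is.

\begin{theorem}\label{thm3}
Let $(S_n)$ be a random walk on $\Z^d$ whose step law $\mu$ is centered, has finite support, and charges the unit vectors $\pm e_1,\ldots,\pm e_d$. Let $\varphi$ be convex, with $\varphi(x')=O(|x'|^\gamma)$ at infinity for some $\gamma<5/4$. Then the walk killed outside $\CC$ has exactly one positive harmonic function up to a constant factor.
\end{theorem}

\begin{theorem}\label{thm4}
There is a convex function $\varphi$ on $\R^2$, with $\varphi(x')=O(|x'|^{100})$ at infinity, such that the simple random walk on $\Z^3$ killed outside $\CC$ has two non-proportional positive harmonic functions.
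\end{theorem}

Some remarks on the methods and on the scope of these results are in order.

{\it (i)} The main tool is Theorem \ref{bhp}, which bounds every cross ratio of $p_t$ by $\exp(|x-x'||y-y'|/t)$. It comes from the fact that bridges in a convex potential depend in a Lipschitz way on their endpoints. Couplings expressing this fact were obtained, for uniformly convex potentials, by Conforti and von Renesse \cite{CR}. We derive the form we need by coupling Langevin dynamics, as Funaki and Spohn \cite{FS} do for gradient Gibbs measures.

{\it (ii)} Convexity cannot be dropped from Theorem \ref{thm1}: some of the horns of \cite{IP} contain arbitrarily large balls and have a sphere of Martin points at infinity. The case $a=0$ of Theorem \ref{thm1}(a) gives, for all convex domains, the strong ratio limit property in Davies' conjecture (see \cite{Pi}).

{\it (iii)} In Theorem \ref{thm4} the width of $\D$ tends to infinity in every direction, but the number of lattice layers in $\D$ increases by jumps. The most likely routes to infinity are refracted at these jumps and stay away from a plane of symmetry, so there is one route on each side. The proof combines weighted estimates in the manner of Agmon \cite{Ag} with a scale by scale argument modelled on Newman's treatment of geodesics \cite{Ne}.

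{\it (iv)} The exponents $5/4$ and $100$ are not optimized, and we do not determine the critical one. Unlike \cite{MS}, we treat only spatially homogeneous walks.

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}

In this section times belong to $\T$, and the positive constants $c,C$ may depend on $\D$. We fix a closed ball $B\subset\D$ with center $0$ and radius $r\le1$, and we put
$$k_t(x,y)=p_t(x,y)/p_t(0,y).$$

\subsection{Harnack principle}
Let $g_t$ be the Gaussian density of variance $t$. Then $p_t(x,y)=g_t(y-x)q_t(x,y)$, where $q_t(x,y)$ is the probability that the Brownian bridge from $x$ to $y$ lies in $\D$ at all times of $\T\cap(0,t)$. Adding vectors of $K$ to the endpoints adds a $K$-valued function to the bridge. Hence, for $u,v\in K$,
\begin{equation}\label{mono}
q_t(x+u,y+v)\ge q_t(x,y),\qquad
k_t(x+u,y)\ge k_t(x,y)\,e^{u\cdot(y-x)/t-|u|^2/2t}.
\end{equation}
By convexity, every limit of $y/|y|$ as $y\to\infty$ in $\D$ belongs to $K$, so that
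\begin{equation}\label{rec}
\dist(y,K)=o(|y|),\qquad y\in\D,\ y\to\infty.
\end{equation}

\begin{lem}\label{harnack}
Let $F\subset\D$ be compact and convex. For $u\in K$, $x,x'\in F+u$ and $y\in\D$,
$$p_t(x',y)\le C_F\,p_{t+1}(x,y),$$
provided that $t\ge1$ or $\dist(y,F+u)\ge1$. The constant does not depend on $u$.
\end{lem}

\begin{proof}
The distance from $F+u$ to $\D^c$ is bounded below uniformly in $u$. In continuous time the claim is the parabolic Harnack inequality, since $p_t(z,y)$, extended by $0$ to $t\le0$, is caloric away from $(t,z)=(0,y)$. In discrete time, $z\mapsto e^{|z-x'|^2/2}p_t(z,y)$ is a mixture of exponentials, hence convex. Its mean over a small ball centered at $x'$ is thus at least $p_t(x',y)$. It remains to use $p_{t+1}(x,y)=\int_\D g_1(z-x)p_t(z,y)\,dz$.
\end{proof}

\subsection{Boundary Harnack principle}

\begin{theorem}\label{bhp}
The function $p_t$ is log-concave on $\D\times\D$, and for all $x,x',y,y'\in\D$,
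\begin{equation}\label{four}
p_t(x,y)\,p_t(x',y')\le\exp\Big(\frac{|x-x'|\,|y-y'|}{t}\Big)\,p_t(x',y)\,p_t(x,y').
\end{equation}
\end{theorem}

The constant is sharp, as the case $\D=\R^d$ shows. The log-concavity is classical.

\begin{proof}
In discrete time the case $t=1$ is a direct computation, and we exclude it. Let $V\ge0$ be a convex function on $\R^d$ with Lipschitz gradient, let $n\ge2$, and put $\eps=t/n$. For $\xi=(\xi_1,\ldots,\xi_{n-1})\in(\R^d)^{n-1}$, with $\xi_0=x$ and $\xi_n=y$, set
$$H_{x,y}(\xi)=\sum_{i=1}^n\frac{|\xi_i-\xi_{i-1}|^2}{2\eps}+\eps\sum_{i=1}^{n-1}V(\xi_i),\qquad
Z(x,y)=(2\pi\eps)^{-nd/2}\int e^{-H_{x,y}}\,d\xi.$$
The function $Z$ is log-concave, because marginals of log-concave functions are log-concave \cite{Pr}. If $\langle\cdot\rangle_{x,y}$ is the mean under the probability measure proportional to $e^{-H_{x,y}}$, then
\begin{equation}\label{grad}
\nabla_x\log Z(x,y)=\eps^{-1}\big(\langle\xi_1\rangle_{x,y}-x\big).
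\end{equation}

Run the two diffusions
$$d\xi=-\nabla H_{x,y}(\xi)\,ds+\sqrt2\,dw,\qquad d\xi'=-\nabla H_{x,y'}(\xi')\,ds+\sqrt2\,dw$$
from the same point and with the same Brownian motion $w$. Their difference is $C^1$ in $s$. Put $\rho_i=|\xi_i-\xi'_i|$, so that $\rho_0=0$ and $\rho_n=|y-y'|$. Since $(\xi_i-\xi_i')\cdot(\nabla V(\xi_i)-\nabla V(\xi_i'))\ge0$, we have for almost every $s$
$$\frac{d\rho_i}{ds}\le\eps^{-1}(\rho_{i-1}-2\rho_i+\rho_{i+1}),\qquad0<i<n.$$
The maximum principle for the discrete heat equation gives $\rho_i\le i|y-y'|/n$ for all $s$. The two Hamiltonians are uniformly convex, so the laws of the diffusions converge, together with their means, to the corresponding Gibbs measures. Therefore $|\langle\xi_1\rangle_{x,y}-\langle\xi_1\rangle_{x,y'}|\le|y-y'|/n$, and by \eqref{grad}
$$|\nabla_x\log Z(x,y)-\nabla_x\log Z(x,y')|\le|y-y'|/t.$$
Integrating from $x'$ to $x$ yields \eqref{four} with $Z$ in place of $p_t$.

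Finally, $Z(x,y)=g_t(y-x)\,\E\exp(-\eps\sum_iV(\omega_{i\eps}))$, where $\omega$ is the bridge. Take $V=N\dist(\cdot,F)^2$ with $F\subset\D$ compact and convex. In discrete time choose $n=t$, and in continuous time let $n\to\infty$. Then let $N\to\infty$, and let $F$ exhaust $\D$. By bounded convergence $Z$ tends to $p_t$, and both properties pass to the limit.
\end{proof}

\subsection{Carleson estimate}

\begin{theorem}\label{carleson}
Let $t\ge3$, $u\in K$ and $x,y\in\D$. Then
\begin{equation}\label{up}
p_t(x,y)\le e^{C|x-u|+|x-u||y-u|/t}\,p_t(u,y).
\end{equation}
If moreover $x-u$ belongs to a compact set $F\subset\D$, then
\begin{equation}\label{low}
p_t(x,y)\ge c_F\,e^{-|x-u||y-u|/t}\,p_t(u,y).
\end{equation}
\end{theorem}

\begin{proof}
The operators $P_t$ are self-adjoint and positive semidefinite, and $p_t(u,u)=\langle p_1(u,\cdot),P_{t-2}\,p_1(u,\cdot)\rangle$. By the spectral theorem,
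\begin{equation}\label{diag}
p_{t+s}(u,u)\le e^{-\lambda s}p_t(u,u),\qquad t\ge2.
\end{equation}
We may assume that $F$ is convex and contains $0$. For $x\in F+u$, Lemma \ref{harnack} and \eqref{diag} give $p_t(x,u)\ge c_Fp_{t-1}(u,u)\ge c_Fp_t(u,u)$, which is \eqref{low} for $y=u$. Taking $F=B$, we see that the gradient at $u$ of the concave function $\log p_t(\cdot,u)$ is bounded by a constant. By concavity this gives \eqref{up} for $y=u$. Both inequalities extend to all $y$ by \eqref{four}.
\end{proof}

\begin{lem}\label{gauss}
For $t\ge3$ and $\eps>0$,
\begin{align}
p_t(0,y)&\le C\,e^{-\lambda t-|y|^2/2t},&&y\in\D,\label{gup}\\
p_t(0,y)&\ge c_\eps\,e^{-(\lambda+\eps)t-|y|^2/2t},&&y\in K+B.\label{glow}
\end{align}
\end{lem}

\begin{proof}
For \eqref{gup} we use Davies' method \cite{Da}. The killed semigroup $P_t^b$ with drift $b$ has kernel $p_t(x,y)e^{b\cdot(y-x)-t|b|^2/2}$, and its $L^2$ norm is at most $e^{-\lambda t}$. In continuous time this holds because $b\cdot\nabla$ is antisymmetric on $H^1_0(\D)$. In discrete time it holds because $P_1=A^*A$ and $P_1^b=A^*T_bA$, where $Af=g_{1/2}*(1_\D f)$ and $T_b$ is a translation. The rows and columns of the kernel of $P^b_1$ have $L^2$ norm at most $1$. Writing $P^b_t=P^b_1P^b_{t-2}P^b_1$, we find that the kernel of $P_t^b$ is at most $e^{-\lambda(t-2)}$. Now take $b=y/t$.

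For $f\in C_c(\D)$, two applications of \eqref{up} give $\langle f,P_tf\rangle\le C_f\,p_t(0,0)$. By density we can choose $f$ whose spectral measure for $P_1$ charges $(e^{-\lambda-\eps},e^{-\lambda}]$. Hence $p_t(0,0)\ge c_\eps e^{-(\lambda+\eps)t}$. For $u\in K$ and $z\in B$, \eqref{mono} and \eqref{low} give $q_t(0,u+z)\ge q_t(0,z)\ge c\,q_t(0,0)$, and \eqref{glow} follows.
\end{proof}

\subsection{Convergence of the kernels}
Let $a\in K$. We say that a measurable function $f\ge0$ on $\D$ is \emph{of type $a$} if, for some constants $c>0$ and $(C_\eps)_{\eps>0}$,
\begin{equation}\label{type}
f(x)\le C_\eps\,e^{a\cdot x+\eps|x|}\ \text{ on }\D\text{ for all }\eps>0,\qquad f(x)\ge c\,e^{a\cdot x}\ \text{ on }\R_+a+B.
\end{equation}

\begin{lem}\label{growth}
All pointwise subsequential limits of $k_t(\cdot,at)$ as $t\to\infty$ are of type $a$, with the same constants.
\end{lem}

\begin{proof}
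The lower bound holds on $B$ by \eqref{low}, and extends to $K+B$ by \eqref{mono}. For the upper bound, put $\bar f_a=\limsup_tk_t(\cdot,at)$. Let $u\in K$, $\eta>0$ and $s,t\ge3$. By \eqref{diag}, \eqref{glow} and \eqref{low},
$$e^{-\lambda s}p_t(0,0)\ge\int_{u+B}p_s(0,z)p_t(z,0)\,dz\ge c_\eta\,e^{-(\lambda+\eta)s-(|u|+1)^2/2s-|u|/t}\,p_t(u,0).$$
The choice $s=3+\lceil|u|/\sqrt\eta\,\rceil$ gives $\bar f_0(u)\le C_\eta e^{2\sqrt\eta|u|}$. Also $\bar f_0(x)\le e^{C|x-u|}\bar f_0(u)$ by \eqref{up}. In view of \eqref{rec}, $\bar f_0$ grows subexponentially on $\D$. By \eqref{four}, for every $\eta>0$,
$$\bar f_a(x)\le e^{|a||x|}\bar f_0(x)\le C_\eta\,e^{(|a|+\eta)|x|}.$$
This suffices if $a=0$. Otherwise let $x\ne0$, $M\ge1$ and $u=M|x|a/|a|$. Then $|x+u|\le|u|+a\cdot x/|a|+|x|/2M$, and by \eqref{mono}
$$\bar f_a(x)\le e^{-a\cdot u}\bar f_a(x+u)\le C_\eta\exp\Big(a\cdot x+\frac{|a||x|}{2M}+\eta(M+1)|x|\Big).$$
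Take $M$ large, then $\eta$ small.
\end{proof}

When $0<P_tf(0)<\infty$, let $\nu_t^f$ be the law of $y/t$ under the probability measure $p_t(0,y)f(y)\,dy/P_tf(0)$. Thus
\begin{equation}\label{mix}
\frac{P_tf(x)}{P_tf(0)}=\int k_t(x,tv)\,\nu^f_t(dv).
\end{equation}

\begin{lem}\label{laplace}
Let $f$ be of type $a$, and let $t\to\infty$. Then $t^{-1}\log P_tf(0)\to\kappa_a$, the measure $\nu_t^f$ tends to the unit mass at $a$, and for each $x\in\D$
$$P_tf(x)/P_tf(0)=(1+o(1))\,k_t(x,at).$$
The $o(1)$ depends on $f$ only through the constants in \eqref{type}.
\end{lem}

\begin{proof}
By \eqref{gup}, $p_t(0,y)f(y)\le CC_\eps\exp(\kappa_at-|y-at|^2/2t+\eps|y|)$. Integrating \eqref{glow} over $at+B$ gives $P_tf(0)\ge c_\eps e^{(\kappa_a-\eps)t}$. These bounds prove the first claim. They also show that the density of $\nu^f_t$ is at most $C'_\eps t^d\exp(t[\eps+\eps|v|-|v-a|^2/2])$ for every $\eps>0$. Hence $\int e^{L|v-a|}\nu_t^f(dv)\to1$ for every real $L$. By \eqref{four}, $k_t(x,tv)/k_t(x,at)$ lies between $e^{-|x||v-a|}$ and $e^{|x||v-a|}$, and we conclude by \eqref{mix}.
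\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
(a) Put $f_t=k_t(\cdot,at)$. By Theorems \ref{bhp} and \ref{carleson}, the functions $\log f_t$, $t\ge3$, are concave and locally uniformly bounded, and $f_t(x)\le e^{(C+|a|)|x|}$. They are therefore relatively compact for locally uniform convergence. Let $h_a>0$ be the limit of $f_{t_n}$ along some sequence $t_n\to\infty$. Fix $s$, and let $f^s$ be a limit point of $f_{t_n-s}$. By the semigroup property and \eqref{four},
\begin{equation}\label{shift}
\frac{P_sf_{t-s}(x)}{P_sf_{t-s}(0)}=k_t(x,a(t-s))=f_t(x)\,e^{O(s|a||x|/t)}.
\end{equation}
Dominated convergence gives $h_a=P_sf^s/P_sf^s(0)$. The functions $f^s$ are of type $a$ with the same constants, so Lemma \ref{laplace} yields $h_a(x)=(1+o(1))f_s(x)$ as $s\to\infty$. Thus the whole family $f_s$ converges to $h_a$. By \eqref{four} the same is true of $k_t(\cdot,y)$ when $y/t\to a$, and
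\begin{equation}\label{lip}
|\log h_a(x)-\log h_b(x)|\le|x|\,|a-b|,\qquad h_a(x)\le e^{(C+|a|)|x|}.
\end{equation}
Letting $t\to\infty$ in \eqref{shift} now shows that $P_sh_a=c_sh_a$ for some constant $c_s$. Since $c_{ns}=c_s^n$ and $h_a$ is of type $a$, Lemma \ref{laplace} gives $c_s=e^{\kappa_as}$.

(b) If $\nu$ is a finite measure on $K_\kappa$, then $h=\int h_a\,\nu(da)$ belongs to $\HH_\kappa$ by \eqref{lip} and Tonelli's theorem. Moreover, for $\nu\ne0$, the measure $h(0)\nu^h_t=\int\nu_t^{h_a}\,\nu(da)$ tends to $\nu$ by Lemma \ref{laplace}. So $h$ determines $\nu$.

Conversely, let $h\in\HH_\kappa$ be nonzero. Then $h>0$, and we may assume that $h(0)=1$. By \eqref{mix} and \eqref{mono},
$$h(x)=\int k_t(x,tv)\,\nu_t^h(dv),\qquad h(u)\ge e^{-|u|^2/2t}\int e^{u\cdot v}\,\nu_t^h(dv)\quad(u\in K).$$
By \eqref{rec} there are finitely many $u_i\in K$ such that $|y|\le C+\max_iu_i\cdot y$ on $\D$. Taking $u=Lu_i$, we get $\sup_{t\ge3}\int e^{L|v|}\nu^h_t(dv)<\infty$ for every $L>0$. Along a subsequence, $\nu_t^h$ thus converges to a probability measure $\nu$, which is carried by $\bigcap_tt^{-1}\overline\D=K$. Since $k_t(x,tv)\le e^{(C+|v|)|x|}$, part (a) and uniform integrability give $h=\int h_a\,\nu(da)$. Applying $P_s$ at the point $0$, we obtain $\int e^{(\kappa_a-\kappa)s}\nu(da)=1$ for $s=1,2$. So $e^{\kappa_a-\kappa}$ has mean $1$ and variance $0$, which means that $\nu$ is carried by $K_\kappa$.

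(c) By (b), the normalized minimal elements of $\HH_0$ are the $h_a$ with $a\in K$ and $|a|^2=2\lambda$. If $\D$ contains arbitrarily large balls, testing $P_1$ on their indicator functions gives $\lambda=0$. Otherwise every point of $\D$ is within a bounded distance of a half-space disjoint from $\D$. Then $\sup P_11<1$, and $\lambda>0$ by Schur's test.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
(a) Let $T$ be a random time with density $e^{-\kappa t}p_t(0,y)/G_\kappa(0,y)$ on $\T$, and let $Y=|y|/T$. For $s=1,2$,
\begin{equation}\label{two}
\E\,k_T(x,y)=\frac{G_\kappa(x,y)}{G_\kappa(0,y)},\qquad\E\,\frac{p_{T+s}(0,y)}{p_T(0,y)}=e^{\kappa s}\,\PP(T>s).
\end{equation}
For fixed $x$, the first quantity stays bounded as $y\to\infty$, by Lemma \ref{harnack}. We have $\theta\in K$, and \eqref{mono} gives $k_T(\theta,y)\ge e^{Y/2}$ eventually. So the laws of $Y$ are tight, and $\PP(T>s)\to1$.

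For large $|y|$, the event $\{Y>L\}$ contributes at most $C\,\PP(T<|y|/L+2)\le C\,\PP(Y>L/2)$ to either expectation in \eqref{two}; for the first one we use Lemma \ref{harnack} again. On $\{Y\le L\}$, Theorem \ref{thm1}(a) and \eqref{up} give, uniformly,
$$k_T(x,y)=h_{Y\theta}(x)+o(1),\qquad\frac{p_{T+s}(0,y)}{p_T(0,y)}=P_s[k_T(\cdot,y)](0)=e^{s(Y^2/2-\lambda)}+o(1).$$
Any limit in law $Y_\infty$ of $Y$ therefore satisfies $\E\,e^{s(Y_\infty^2/2-\lambda-\kappa)}=1$ for $s=1,2$. Hence $Y_\infty=\sqrt{2(\lambda+\kappa)}$, and the convergence follows. The last assertion results from \eqref{lip} and Theorem \ref{thm1}(b).

(b) We have $\PP^m_x(\tau>t)=e^{-m\cdot x-t|m|^2/2}P_tf(x)$ with $f(y)=e^{m\cdot y}$. Now $(m-a)\cdot u\le0$ for $u\in K$, with equality for $u=a$. By \eqref{rec}, $f$ is of type $a$, so $P_tf/P_tf(0)\to h_a$ by Lemma \ref{laplace}. This is the first claim. The functions $P_tf/P_tf(0)$ are log-concave and converge to a positive limit, so they are eventually bounded by $e^{C|x|}$. Dominated convergence gives $P_{t+s}f(0)/P_tf(0)\to e^{\kappa_as}$. By the Markov property, the density of the conditioned law up to time $s$ converges pointwise to that of the stated Markov law, and Scheff\'e's lemma applies.
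\end{proof}

It remains to justify the analytic description of $\HH_\kappa$. We use the classical iteration behind Carleson estimates (cf. \cite[\S2.2]{MS}).

\begin{proposition}\label{classical}
For Brownian motion, $\HH_\kappa$ is the set of nonnegative $h\in C^2(\D)\cap C(\overline\D)$ with $\frac12\Delta h=\kappa h$ in $\D$ and $h=0$ on $\partial\D$.
\end{proposition}

\begin{proof}
If $h\in\HH_\kappa$, then $h$ grows at most exponentially, by Theorem \ref{thm1}(b) and \eqref{lip}. So $e^{\kappa t}h=P_th$ is caloric, and it tends to $0$ at the points of $\partial\D$, which are all regular.

Conversely, let $h$ be a nonzero solution, normalized by $h(0)=1$. Harnack's inequality gives $|\nabla\log h|\le C/(\delta\wedge1)$. As $\delta\wedge1$ is concave on $\D$, integration along $[0,y]$ gives
\begin{equation}\label{chain}
\log h(y)\le C|y|\log\frac2{\delta(y)\wedge1}.
\end{equation}
A fixed proportion of the sphere with center $y$ and radius $2\delta(y)$ lies outside $\D$. Stopping $W$ on this sphere, we find $\delta_0,\eta\in(0,1)$ with the following property: if $\delta(y)\le\delta_0$, the sphere contains a point $y'\in\D$ with $h(y')\ge e^\eta h(y)$.

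Suppose that $R\ge1$, $|y_0|\le R$ and $\log h(y_0)\ge MR$, and put $y_{j+1}=y_j'$. As long as $|y_j|\le2R$, \eqref{chain} gives $\delta(y_j)\wedge1\le2\exp(-(MR+j\eta)/2CR)$. If $M$ is large, independently of $R$, these bounds are less than $\delta_0$ and their sum is less than $R/2$. The construction then goes on for ever in a bounded set while $h(y_j)\to\infty$, which is impossible. Hence $h(y)\le e^{M(1+|y|)}$. The local martingale $e^{-\kappa t}h(W_{t\wedge\tau})$ is therefore a martingale, and $h\in\HH_\kappa$.
\end{proof}

\section{Proof of Theorem \ref{thm3}}

We may assume that $0\in\CC$ and $\gamma=1+\eps$ with $0<\eps<1/4$. Constants, including those implicit in $\asymp$, depend only on $\mu$, $\varphi$ and $\gamma$. For $R\ge2$, convexity and the growth condition show that $\varphi$ has Lipschitz constant at most $CR^\eps$ on $\{|x'|\le13R\}$. Hence
\begin{equation}\label{lift}
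\delta(x+se_1)\ge\min(csR^{-\eps},10R),\qquad x\in\D,\ |x|\le3R,\ s\ge0.
\end{equation}

\subsection{Harnack principle and monotonicity}
We use the discrete Harnack principle (\cite{KT}; see \cite[Theorem 2.1]{MS}): if $h\ge0$ is harmonic in a lattice ball of radius $2\rho$, then $\max h\le C\min h$ on the concentric ball of radius $\rho$. The monotonicity in the next lemma has a counterpart for cones in \cite{I1}.

\begin{lem}\label{apriori}
Let $h$ be positive harmonic with $h(0)=1$. For $R\ge2$ and $x\in\CC$ with $|x|\le R$,
$$|\log h(x)|\le CR^\eps\log R,\qquad h(x+e_1)\ge h(x).$$
\end{lem}

\begin{proof}
Follow the ray $x+se_1$. By \eqref{lift}, $CR^\eps$ unit steps bring us to a distance from $\D^c$ larger than any given constant, and each step changes $h$ by a bounded factor. After that, each use of the Harnack principle multiplies $s$ by at least $1+cR^{-\eps}$. So $CR^\eps\log R$ uses lead to a value of $s$, independent of $x$, with $\delta(x+se_1)\ge10R$. Do the same from $0$, and compare $x+se_1$ with $se_1$ by one more use. This proves the first bound.

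Let $\omega_0=x,\ldots,\omega_n$ be a path in $\CC$, and let $N_n$ be its number of steps equal to $-e_1$. For $0\le i\le n$, the path
$$\omega_0+e_1,\ldots,\omega_i+e_1,\omega_i,\ldots,\omega_n$$
lies in $\CC$, and its probability is $\mu(-e_1)$ times that of $\omega$. It arises from at most $N_n+1$ pairs $(\omega,i)$. Therefore
$$h(x+e_1)\ge\E_x\Big[\frac{(n+1)\mu(-e_1)}{N_n+1}\,h(S_n);\ S_1,\ldots,S_n\in\CC\Big].$$
For $\eta>0$, the event $N_n>(\mu(-e_1)+\eta)n$ is exponentially unlikely, whereas $h(S_n)\le e^{o(n)}$. Let $n\to\infty$, then $\eta\to0$.
\end{proof}

\subsection{Boundary Harnack principle}

\begin{proposition}\label{compare}
Any two positive harmonic functions with $h(0)=h'(0)=1$ satisfy $h\le Ch'$ on $\CC$.
\end{proposition}

\begin{proof}
Fix $\sigma\in(\eps,1/4)$. For large $R$, put
$$n=\lfloor R^{2-\sigma}\rfloor,\qquad M=\lceil R^{2\sigma}\rceil,\qquad U=\{x\in\CC:|x|\le2R^{1-\sigma},\ \delta(x)>6M\}.$$
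Call a quantity negligible if it is $O(\exp(-cR^\sigma))$ for some $c>0$. By Lemma \ref{apriori}, it remains so when multiplied or divided by $h(z)$, for $z\in\CC$ with $|z|\le3R$.

We first compare $h$ and $h'$ on $U$. Let $S$ start at $0$, and let $W$ now be the Gaussian walk with the same covariance. By Zaitsev's strong approximation theorem \cite[Theorem 2 and Corollary 1]{Za}, they can be coupled so that
$$\PP\Big(\max_{k\le n}|S_k-W_k|\ge C\log n+s\Big)\le e^{-cs},\qquad s\ge0.$$
Let $E$ be the event that $|S_k-W_k|\le R^\sigma$ and $|S_k|\le R$ for all $k\le n$. For $L\ge R$, Hoeffding's inequality gives $\PP(\max_{k\le n}|S_k|>L)\le Ce^{-cL^2/n}\le Ce^{-cL^\sigma}$. Summing over dyadic $L$ and using Lemma \ref{apriori}, we see that $\PP(E^c)$ and $\E[h(x+S_n);E^c]$ are negligible for $x\in U$.

Write $[y]$ for a lattice point nearest to $y$. Put $f(y)=h([y]+Me_1)$ if $y\in\D$ and $|y|\le2R$, and $f(y)=0$ otherwise. By \eqref{lift}, adding $Me_1$ to a point of $\D$ of norm at most $3R$ places it at a distance much larger than $R^\sigma$ from $\D^c$. So, on $E$, each of the following statements about the times $k\le n$ implies the next:
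$$x+S\text{ stays in }\D;\qquad x+Me_1+W\text{ stays in }\D;\qquad x+2Me_1+S\text{ stays in }\D.$$
When $E$ and the second statement hold, the Harnack principle and Lemma \ref{apriori} give
$$f(x+Me_1+W_n)\asymp h(x+2Me_1+S_n)\ge h(x+S_n).$$
Let $P_n$ and $p_n$ refer to $W$ killed outside $\D$. Taking expectations we obtain, up to negligible terms,
$$h(x)\le C\,P_nf(x+Me_1)\le C'h(x+2Me_1).$$
For $x\in U$ we have $h(x+2Me_1)\le Ch(x)$, hence $h(x)\asymp P_nf(x+Me_1)$. Now $|x+Me_1|\,|y|\le Cn$ for $y$ in the support of $f$. So \eqref{four}, after a linear change of variables, yields
$$h(x)\asymp\frac{P_nf(0)}{p_n(0,0)}\;p_n(x+Me_1,0),\qquad x\in U.$$
The last factor does not depend on $h$. Thus $h\asymp b_Rh'$ on $U$ for some number $b_R>0$.

Now fix $x\in\CC$, and start $S$ at $x$. Let $\zeta$ be the first time at which $S$ enters $U$, leaves $\CC$, or has norm larger than $R^{1-\sigma}$. Before $\zeta$, the walk is within $6M$ of a half-space disjoint from $\D$. From such a point it leaves $\D$ before moving a distance $CM$ with probability at least $c$, by the central limit theorem and Kolmogorov's inequality. By the strong Markov property, $\PP_x(S_\zeta\in\CC\setminus U)\le\exp(-cR^{1-3\sigma})$ for large $R$. This is negligible since $\sigma<1/4$. Optional stopping gives
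$$h(x)=\E_x[h(S_\zeta);S_\zeta\in U]+o(1),\qquad R\to\infty,$$
and likewise for $h'$. Hence $h(x)\asymp b_Rh'(x)$ for all large $R$, with constants independent of $x$. The case $x=0$ shows that $b_R\asymp1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
The killed walk is irreducible and transient on $\CC$, and has finite range. If $G$ is its Green function, the ratios $G(\cdot,y)/G(0,y)$ therefore have limit points as $y\to\infty$, and these are positive harmonic. For uniqueness, let $h,h'$ be positive harmonic and put $b=\inf_\CC h/h'$. If $h-bh'$ were nonzero, it would be positive harmonic. By Proposition \ref{compare} it would dominate a positive multiple of $h'$, contrary to the definition of $b$.
\end{proof}

\section{Proof of Theorem \ref{thm4}}

\subsection{The domain}
Let $J$ be a large integer, chosen below, and put $R_0=J^{100}$. Let $\D$ be the set of $x\in\R^3$ such that $x_1\pm x_2>R_0$ and the numbers $w_\pm=(x_1\pm x_2)^{1/100}$ satisfy
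$$|w_+-w_-|<1,\qquad-w_-<x_3<w_+.$$
This set is convex, because $s^{1/100}$ and $(1+s^{1/100})^{100}$ are concave in $s$. It meets each line parallel to $e_1$ in a half-line, and has the form \eqref{epi} with $\varphi(x')=O(|x'|^{100})$. On $\D$ we have $|x_2|\le Cx_1^{0.99}$. The map $x\mapsto(x_1,-x_2,-x_3)$ preserves $\D$ and fixes our base point $o=(R_0+1,0,0)$. Let $P$ and $G$ be the transition operator and the Green function of the simple random walk killed outside $\CC$. The Green function of $\Z^3$ is less than $2$, so $G\le2$.

For $x\in\CC$ put $u=x_1+|x_2|$ and $v=x_1-|x_2|$. Let $j(s)=\lceil s^{1/100}\rceil-1$. If $j=j(u)$ and $k=j(v)$, then $j\in\{k,k+1\}$, and the column of $\CC$ through $x$ parallel to $e_3$ has $j+k+1$ sites. Define $\ell_n$, $A_j$ and $B_j$ by
$$4e^{\ell_n}+2\cos\frac\pi{n+2}=6,\qquad A_j=\sum_{i\ge j}(\ell_{2i}-\ell_{2i+1}),\qquad B_j=\sum_{i\ge j}(\ell_{2i+1}-\ell_{2i+2}).$$
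The sequence $\ell_n$ decreases, and for large $n$ it is a convergent power series in $1/n$ with leading term $\pi^2/(4n^2)$. Hence $A_j\sim B_j\sim\pi^2/(32j^2)$ and $A_j-B_j\sim\pi^2/(32j^3)$. For $j\ge J$ and $|\theta|\le j^{-4}$, define positive numbers $\alpha_j=\alpha_j(\theta)$ and $\beta_j=\beta_j(\theta)$ by
$$\log\cosh\alpha_j=A_j+\theta,\qquad\log\cosh\beta_j=B_j-\theta.$$
They decrease with $j$. Since $A_j+B_k=\ell_{j+k}$ for $j\in\{k,k+1\}$, we have
\begin{equation}\label{disp}
4\cosh\alpha_j\cosh\beta_k+2\cos\frac\pi{j+k+2}=6,\qquad j\in\{k,k+1\}.
\end{equation}
As $j\to\infty$, uniformly in $\theta$, we have $\alpha_j\sim\beta_j\sim\pi/(4j)$. The formula $\coth\alpha_j=(1-e^{-2(A_j+\theta)})^{-1/2}$ and its analogue for $\beta_j$ give $\coth\beta_j-\coth\alpha_j\to2/\pi$. We fix $J$ so large that, for $j\ge J$,
\begin{equation}\label{coth}
j+1\le\coth\alpha_j\le2j,\qquad\tfrac12\le\coth\beta_j-\coth\alpha_j\le1,
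\end{equation}
and that $\alpha_j,\beta_j,\alpha_{j+1},\beta_{j+1}$ are within a factor $2$ of one another.

From now on $R$ is large and $|\theta|\le R^{-1/20}$. For $x\in\CC$ with $x_1\le5R$ we can then define
$$\Phi_\theta(x)=\int_{R_0}^u\alpha_{j(s)}(\theta)\,ds+\int_{R_0}^v\beta_{j(s)}(\theta)\,ds.$$
Since $\partial_\theta\alpha_j=\coth\alpha_j$ and $\partial_\theta\beta_j=-\coth\beta_j$, we have $\partial_\theta\Phi_\theta(x)=T_1(u)-T_2(v)$, where
$$T_1(u)=\int_{R_0}^u\coth\alpha_{j(s)}\,ds,\qquad T_2(v)=\int_{R_0}^v\coth\beta_{j(s)}\,ds.$$
Moreover $\partial_\theta^2\alpha_j=-\coth\alpha_j/\sinh^2\alpha_j\le-1$, and likewise for $\beta_j$, so that
\begin{equation}\label{concave}
\partial_\theta^2\Phi_\theta(x)\le-2(x_1-R_0).
\end{equation}
We call $x$ \emph{$\theta$-critical} if $\partial_\theta\Phi_\theta(x)=0$. By \eqref{coth}, \emph{no point with $x_2=0$ is critical}.

\subsection{Green function estimates}

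\begin{proposition}\label{green}
Let $R$ be large, $|\theta|\le R^{-1/20}$, and $x,y\in\CC$ with $x_1,y_1\le2R$. Then
\begin{equation}\label{Gup}
G(x,y)\le C\sqrt R\;e^{\Phi_\theta(x)-\Phi_\theta(y)}.
\end{equation}
If $x$ is $\theta$-critical, then
\begin{equation}\label{Glow}
G(o,x)\ge e^{-\Phi_\theta(x)-R^{3/5}}.
\end{equation}
\end{proposition}

\begin{proof}[Proof of \eqref{Gup}]
Let $z\in\CC$, with $z_1\le4R$, have coordinates $u,v$. Write $\alpha=\alpha_{j(u)}$, $\alpha'=\alpha_{j(u+1)}$, $\beta=\beta_{j(v)}$ and $\beta'=\beta_{j(v+1)}$. If $z_2\ne0$, the four planar neighbors $z\pm e_1$, $z\pm e_2$ have coordinates $(u\pm1,v\pm1)$. The sum of $\cosh(\Phi_\theta(z')-\Phi_\theta(z))$ over those neighbors $z'$ which lie in $\CC$ is thus at most
$$\cosh(\alpha'+\beta')+\cosh(\alpha+\beta)+\cosh(\alpha'-\beta)+\cosh(\alpha-\beta').$$
If $z_2=0$, the last term is replaced by $\cosh(\alpha'-\beta)$. Both expressions increase with $\alpha'$ and $\beta'$ as long as the four numbers are within a factor $2$ of one another. Since $\alpha'\le\alpha$ and $\beta'\le\beta$, both are at most $4\cosh\alpha\cosh\beta$.

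Let $\Lambda$ be the maximum of $\Phi_\theta$ on $\CC\cap\{z_1\le2R\}$. As $|z_2|=o(z_1)$, we have $\Phi_\theta\ge\Lambda$ for $z_1\ge3R$. So $\psi=\min(\Phi_\theta,\Lambda)$ extends to $\CC$ by the constant $\Lambda$. Truncation does not increase differences. Hence, at every $z\in\CC$, the above sum formed with $\psi$ is at most $4e^{\ell_{j+k}}$, where $j+k+1$ is the size of the column of $z$. The function $\psi$ is constant on this column, whose adjacency matrix has largest eigenvalue $2\cos(\pi/(j+k+2))$. Put $P_\psi=e^{-\psi}Pe^{\psi}$. Using $2f(z)f(z')\le f(z)^2+f(z')^2$ on planar edges, we obtain, for finitely supported $f\ge0$ on $\CC$,
$$\langle f,P_\psi f\rangle=\frac16\sum_z\sum_{z'\sim z}\cosh(\psi(z')-\psi(z))f(z)f(z')\le\langle f,f\rangle.$$
Let $\chi=(1-1/R)\psi$. By convexity of $\cosh$, it follows that
$$\langle f,(I-P_\chi)f\rangle\ge\frac1R\langle f,(I-P)f\rangle\ge\frac{f(x)^2}{2R}.$$
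The last step is the Cauchy--Schwarz inequality for the Dirichlet form, together with $G(x,x)\le2$. Apply this to $f(z)=e^{\chi(y)-\chi(z)}G_F(z,y)$, where $G_F$ is the Green function of a finite set $F\subset\CC$. The left side equals $f(y)\le2$, so $f(x)\le2\sqrt R$. Let $F\uparrow\CC$, and note that $|\chi-\psi|\le C$.
\end{proof}

\begin{proof}[Proof of \eqref{Glow}]
By symmetry we may assume that $x_2\ge0$. We use $u=z_1+z_2$ and $v=z_1-z_2$ as linear coordinates in the plane. The curve $T_1(u)=T_2(v)$ joins $u=v=R_0$ to the projection of $x$. On this curve \eqref{coth} gives $u\ge v$ and
$$v^{1/100}(u-v)\le T_1(u)-T_1(v)=T_2(v)-T_1(v)\le v,$$
that is,
\begin{equation}\label{lag}
0\le u-v\le v^{0.99}.
\end{equation}
The curve thus consists of $O(R^{0.01})$ segments. Inside each of them, $j=j(u)$ and $k=j(v)$ are constant, $j\in\{k,k+1\}$, and the direction is $(\tanh\alpha_j,\tanh\beta_k)$.

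Put $L=R^{0.55}$ and $L'=\lceil R^{0.57}\rceil$, and translate the curve by $L'e_1$. Let $(u',v')$ be within distance $3L$ of the translate of a point $(u,v)$ of a segment. Then $u'>u+L'/2$, $v'>v+L'/2$ and, by \eqref{lag}, $|u'-v'|\le2\min(u',v')^{0.99}$. So $\D$ contains the product of the $3L$-neighborhood of the translated segment with $\{-k,\ldots,j\}$.

By \eqref{disp}, the function
$$H(z)=e^{\alpha_ju+\beta_kv}\sin\frac{\pi(z_3+k+1)}{j+k+2}$$
is harmonic for the walk killed outside $\Z^2\times\{-k,\ldots,j\}$. Under the corresponding Doob transform, $(u,v)$ makes independent steps $(\pm1,\pm1)$ with probabilities $\frac16e^{\pm\alpha_j\pm\beta_k}$, and otherwise does not move. Its drift is directed along the segment and has size at least $cR^{-0.01}$. Start from a lattice point of the plane $z_3=0$ nearest to the beginning of the translated segment. By Kolmogorov's inequality, with probability at least $1/2$, the projection stays within $L$ of the segment for a suitable number $O(R^{1.01})$ of steps and finishes within $L$ of its end. From there, $O(L)$ prescribed steps lead to the starting point for the next segment.

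The sine in $H$ is at least $1/2$ at $z_3=0$. Undoing the transform, we see that the killed simple walk performs this passage with probability at least $\exp(-\alpha_j\Delta u-\beta_k\Delta v-CL)$, where $(\Delta u,\Delta v)$ is the increment along the segment. The terms $\alpha_j\Delta u+\beta_k\Delta v$ add up to $\Phi_\theta(x)$. Finally, $O(L')$ prescribed steps in $\CC$ join $o$ to the beginning of the translated curve, and its end to $x$. The total error in the exponent is $O(R^{0.01}L+L')=o(R^{3/5})$.
\end{proof}

\subsection{Two routes to infinity}
Call a pair $(x,z)\in\CC^2$ \emph{bad at scale $R$} if $x_1,z_1\le2R$ and
$$G(o,x)\,G(x,z)<e^{-R^{3/5}}G(o,z).$$

\begin{lem}\label{step}
Let $R$ be large, $R\le x_1\le2R$ and $z_1=2R$. Suppose that $(x,z)$ is not bad at scale $R$, and that $z$ is $\theta$-critical with $|\theta|\le(2R)^{-1/10}$. Then $x$ is $\theta'$-critical for some $|\theta'|\le R^{-1/10}$.
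\end{lem}

\begin{proof}
Let $\theta'$ maximize $\vartheta\mapsto\Phi_\vartheta(x)$ over $|\vartheta|\le R^{-1/20}$. Since $\Phi_{\theta'}(o)\le C$, Proposition \ref{green} gives
$$e^{-\Phi_\theta(z)-2R^{3/5}}\le G(o,x)\,G(x,z)\le CR\,e^{-\Phi_{\theta'}(x)+\Phi_\theta(x)-\Phi_\theta(z)}.$$
Together with \eqref{concave}, this yields
$$\tfrac12R\,|\theta'-\theta|^2\le\Phi_{\theta'}(x)-\Phi_\theta(x)\le3R^{3/5}.$$
Hence $|\theta'|\le(2R)^{-1/10}+3R^{-1/5}\le R^{-1/10}$. The maximum is thus interior, and $x$ is $\theta'$-critical.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
For $\theta=0$ and large $n$, the curve $T_1(u)=T_2(v)$ meets the half-line $x_1=2^n$, $x_2\ge0$. Round the second coordinate of this point to obtain a lattice point $y^n=(2^n,y^n_2,0)$, which lies in $\CC$ by \eqref{lag}. At $\theta=0$ we have $|\partial_\theta\Phi_\theta(y^n)|\le C2^{n/100}$. By \eqref{concave}, $y^n$ is $\theta$-critical for some $|\theta|\le2^{-n/10}$.

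Let $Q_n$ be the probability measure on finite paths from $o$ to $y^n$ in $\CC$ which gives weight $6^{-l}/G(o,y^n)$ to each path of length $l$. The $Q_n$-probability of visiting $x$ and then $z$, possibly at the same time, is at most
$$\frac{G(o,x)\,G(x,z)\,G(z,y^n)}{G(o,y^n)}\le2\,\frac{G(o,x)\,G(x,z)}{G(o,z)},$$
because $G(o,z)G(z,y^n)\le G(z,z)G(o,y^n)$. There are $O(R^6)$ pairs at scale $R$. So we can fix a large $i_0$, independent of $n$, such that with $Q_n$-probability at least $1/2$ the path does not visit, in this order, any pair which is bad at a scale $2^i$ with $i\ge i_0$.

Consider such a path. For $i_0\le i\le n$, let $z^i$ be its last point with first coordinate $2^i$; thus $z^n=y^n$. For $i<n$, every point $x$ of the path with $2^i\le x_1\le2^{i+1}$ is visited no later than $z^{i+1}$. By Lemma \ref{step} and downward induction on $i$, each such $x$, and in particular $z^i$, is $\theta$-critical for some $|\theta|\le2^{-i/10}$. Consequently the path avoids the set $\{x_2=0,\ 2^{i_0}\le x_1\le2^n\}$.

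Along a subsequence, $G(\cdot,y^n)/G(o,y^n)$ converges to a positive harmonic function $h$. The law under $Q_n$ of any fixed number of initial steps then converges to their law under the Doob transform $\PP^h_o$. So the $h$-process avoids $\{x_2=0,\ x_1\ge2^{i_0}\}$ with probability at least $1/2$. It is transient, so its first coordinate tends to infinity. Let $E_+$ and $E_-$ be the events that its second coordinate is eventually positive, respectively eventually negative. We have shown that
$$\PP^h_o(E_+)+\PP^h_o(E_-)\ge1/2.$$

Suppose that all positive harmonic functions were multiples of $h$. Then $h$ would be invariant under $x\mapsto(x_1,-x_2,-x_3)$, so that $\PP^h_o(E_+)=\PP^h_o(E_-)\in[1/4,1/2]$. The function $h(x)\PP^h_x(E_+)$ is positive harmonic, so $\PP^h_x(E_+)$ would not depend on $x$. By L\'evy's zero--one law this constant would be $0$ or $1$, a contradiction.
\end{proof}

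\begin{thebibliography}{00}
\bibitem{Ag} S. Agmon, \textit{Lectures on exponential decay of solutions of second-order elliptic equations}, Princeton University Press, 1982.
\bibitem{Ai} H. Aikawa, \textit{Boundary Harnack principle and Martin boundary for a uniform domain}, J. Math. Soc. Japan \textbf{53} (2001) 119--145.
\bibitem{An} A. Ancona, \textit{On positive harmonic functions in cones and cylinders}, Rev. Mat. Iberoam. \textbf{28} (2012) 201--230.
\bibitem{BMS} A. Bouaziz, S. Mustapha and M. Sifi, \textit{Discrete harmonic functions on an orthant in $\Z^d$}, Electron. Commun. Probab. \textbf{20} (2015) 1--13.
\bibitem{CR} G. Conforti and M. von Renesse, \textit{Couplings, gradient estimates and logarithmic Sobolev inequality for Langevin bridges}, arXiv:1612.08546.
\bibitem{Da} E. B. Davies, \textit{Heat kernels and spectral theory}, Cambridge University Press, 1989.
\bibitem{DeB} D. DeBlassie, \textit{The Martin kernel for unbounded domains}, Potential Anal. \textbf{32} (2010) 389--404.
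\bibitem{DW} D. Denisov and V. Wachtel, \textit{Random walks in cones}, Ann. Probab. \textbf{43} (2015) 992--1044.
\bibitem{Du} J. Duraj, \textit{On harmonic functions of killed random walks in convex cones}, Electron. Commun. Probab. \textbf{19} (2014), no. 80.
\bibitem{DRTW} J. Duraj, K. Raschel, P. Tarrago and V. Wachtel, \textit{Martin boundary of random walks in convex cones}, Ann. H. Lebesgue \textbf{5} (2022) 559--609.
\bibitem{FS} T. Funaki and H. Spohn, \textit{Motion by mean curvature from the Ginzburg--Landau $\nabla\phi$ interface model}, Comm. Math. Phys. \textbf{185} (1997) 1--36.
\bibitem{GLR} A.-K. Gallagher, J. Lebl and K. Ramachandran, \textit{Convexity of level lines of Martin functions and applications}, arXiv:1710.00280.
\bibitem{GS} P. Gyrya and L. Saloff-Coste, \textit{Neumann and Dirichlet heat kernels in inner uniform domains}, Ast\'erisque \textbf{336}, 2011.
\bibitem{I1} I. Ignatiouk-Robert, \textit{Harmonic functions of random walks in a semigroup via ladder heights}, arXiv:1803.05682.
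\bibitem{I2} I. Ignatiouk-Robert, \textit{Martin boundary of a killed non-centered random walk in a general cone}, arXiv:2006.15870.
\bibitem{IL} I. Ignatiouk-Robert and C. Lor\'ee, \textit{Martin boundary of a killed random walk on a quadrant}, Ann. Probab. \textbf{38} (2010) 1106--1142.
\bibitem{IP} D. Ioffe and R. Pinsky, \textit{Positive harmonic functions vanishing on the boundary for the Laplacian in unbounded horn-shaped domains}, Trans. Amer. Math. Soc. \textbf{342} (1994) 773--791.
\bibitem{KT} H.-J. Kuo and N. S. Trudinger, \textit{Positive difference operators on general meshes}, Duke Math. J. \textbf{83} (1996) 415--433.
\bibitem{Mu} M. Murata, \textit{Uniqueness theorems for parabolic equations and Martin boundaries for elliptic equations in skew product form}, J. Math. Soc. Japan \textbf{57} (2005), no. 2.
\bibitem{MS} S. Mustapha and M. Sifi, \textit{Discrete harmonic functions in Lipschitz domains}, arXiv:1901.00637.
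\bibitem{Ne} C. M. Newman, \textit{A surface view of first-passage percolation}, Proc. Internat. Congress Math. (Z\"urich, 1994), Birkh\"auser, 1995, 1017--1023.
\bibitem{NS} P. Ney and F. Spitzer, \textit{The Martin boundary for random walk}, Trans. Amer. Math. Soc. \textbf{121} (1966) 116--132.
\bibitem{Pi} Y. Pinchover, \textit{On Davies' conjecture and strong ratio limit properties for the heat kernel}, arXiv:math/0504344.
\bibitem{Pr} A. Pr\'ekopa, \textit{On logarithmic concave measures and functions}, Acta Sci. Math. (Szeged) \textbf{34} (1973) 335--343.
\bibitem{Za} A. Yu. Zaitsev, \textit{Estimates for the strong approximation in multidimensional central limit theorem}, Proc. Internat. Congress Math. (Beijing, 2002), arXiv:math/0304373.
\end{thebibliography}
\end{document}
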